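\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\tri{\triangle}
\def\Bcal{{\mathcal B}}
\def\Hcal{{\mathcal H}}
\def\Ical{{\mathcal I}}
\def\Kcal{{\mathcal K}}
\def\Rcal{{\mathcal R}}
\def\Tcal{{\mathcal T}}
\def\dfrak{\mathfrak d}
\def\pfrak{\mathfrak p}
\def\ufrak{\mathfrak u}
\def\Sfrak{\mathfrak S}
\newcommand\ser[1]{#1\langle\!\langle\Xi\rangle\!\rangle}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sign}{sign}
\newcommand\cfg{\mathit{cfg}}

\newtheorem{atheorem}{Theorem}
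\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Surface configuration kernels in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The action of the mapping class group of a once-punctured genus $g$ surface on the $n$th rational cohomology of its $n$-point configuration space is governed by a quotient of the group ring of the closed surface. Stavrou described this quotient by symplectic weights when $g\ge n$, and asked whether a genus assumption is needed. We prove his formula for $g\ge\sqrt{6n}+5$ and disprove it for $2\le g\le\sqrt n-4$. For every $g\ge2$, we show that the error of the formula in degree $k$ is $O(k/g)$, and that this is its true order once $k$ is large compared with $g^2$. We deduce corresponding results for the kernel of the action. For $g\ge\sqrt{6n}+5$ we identify that kernel exactly, using homomorphisms to free groups.
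\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, let $\Sigma_{g,*}=\Sigma_g\setminus\{*\}$, and let $\Conf_n(\Sigma_{g,*})$ be the space of ordered $n$-tuples of distinct points of $\Sigma_{g,*}$. The mapping class group $\Gamma$ of $\Sigma_{g,*}$ acts on $H^n(\Conf_n(\Sigma_{g,*});\QQ)$ with a kernel $J^\cfg(n)$. This paper is about how that kernel depends on the genus.

Write $\pi=\pi^{(1)}\supset\pi^{(2)}\supset\cdots$ for the lower central series of $\pi=\pi_1(\Sigma_g,*)$. The \emph{Johnson subgroup} $J(n)$ is the kernel of the action of $\Gamma$ on $\pi/\pi^{(n+1)}$. Bianchi, Miller and Wilson \cite{BMW} proved that $J(n)\subset J^\cfg(n)$, and Looijenga and Stavrou \cite{LS} showed that the inclusion can be strict. The latter authors use an equivariant map
\[
\tri^n:\QQ\pi/\Ical^{n+1}\to H^n(\Conf_n(\Sigma_{g,*});\QQ),
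\]
where $\Ical$ is the augmentation ideal, and show that $J^\cfg(n)$ is the kernel of the action on its image $\Ical^\cfg_n$. For $1\le k\le n$ put
\[
T_k=\Ical^k/\Ical^{k+1},\qquad
K_{n,k}=\ker\big(T_k\to\tri^n(\Ical^k)/\tri^n(\Ical^{k+1})\big).
\]
These are algebraic representations of $\Sp(H)$, where $H=H_1(\Sigma_g;\QQ)$. An irreducible representation has \emph{weight} $w$ if $H^{\otimes w}$ is the first tensor power containing it, and $V^{\le w}$ denotes the sum of the irreducibles of weight at most $w$ in $V$.

The main theorem of Stavrou \cite{St} is the inclusion
\begin{equation}\label{eq:stavrou}
T_k^{\le 3k-2(n+1)}\subset K_{n,k},
\end{equation}
together with equality in large genus. Equality is stated for $g\ge k$ in \cite[Theorem C]{St} and proved for $g\ge n$ in \cite[Theorem 3.12]{St}. Whether any genus assumption is necessary is left open there. Our first result replaces the linear range by a square root.

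\begin{atheorem}\label{athm:range}
If $1\le k\le n$ and $g\ge5+\min(\sqrt{6n},\,3\sqrt k)$, then \eqref{eq:stavrou} is an equality.
\end{atheorem}

To measure what happens in arbitrary genus, define the \emph{defect} $e_g(k)$ to be the least integer $e\ge0$ such that
\[
K_{n,k}\subset T_k^{\le3k-2(n+1)+2e}\quad\text{for all }n\ge k.
\]
By Theorem \ref{athm:range} the defect vanishes for $g\ge5+3\sqrt k$. Our main result bounds it on both sides with no assumption on the genus.

\begin{atheorem}\label{athm:defect}
There is an absolute constant $C$ such that, for all $g\ge2$ and $k\ge1$,
\[
\left\lfloor\frac{k-g^2}{7g+3}\right\rfloor\le e_g(k)\le\frac{Ck}{g}.
\]
Moreover, \eqref{eq:stavrou} is strict when $k\ge g^2+7g+3$ and $n=k+2$.
\end{atheorem}

\begin{remark}
So a genus assumption is necessary, and the one in Theorem \ref{athm:range} has the optimal order: equality holds for all $k\le n$ if $g\ge\sqrt{6n}+5$, and fails for some $k$ if $2\le g\le\sqrt n-4$. We do not determine the best constants; the proof gives $C=3\cdot10^5$. The range $g\ge\sqrt{6n}+5$ contains the range $g\ge n$ as soon as $n\ge15$.
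\end{remark}

We turn to the mapping class group. Let $G_k=(J(k)/J(k+1))\otimes\QQ$, and let $G_{n,k}\subset G_k$ be the span of the image of $J^\cfg(n)\cap J(k)$. For $1\le k<n$, the $G_{n,k}$ are the rationalised layers of the nilpotent group $J^\cfg(n)/J(n)$.

\begin{atheorem}\label{athm:johnson}
Let $g\ge2$ and $1\le k<n$.
\begin{enumerate}
\item We have $G_k^{\le3k-2n}\subset G_{n,k}\subset G_k^{\le3k-2n+2e_g(k+1)}$. The first inclusion is an equality if $g\ge5+\min(\sqrt{6n},\,3\sqrt{k+1})$.
\item If $r\ge1$, $k\ge g^2+(7g+3)r$ and $n=k+2r+1$, then $G_{n,k}$ contains an irreducible of weight $3k-2n+2r$.
\item We have $J^\cfg(n)\subset J\big(\lfloor 2n/(3+2C/g)\rfloor\big)$.
\end{enumerate}
\end{atheorem}

Part (1) extends the description of the layers in \cite[Theorem D]{St}, whose sharp form assumes $g\ge n$. Part (2) shows that this description fails in small genus. Part (3) says that the filtrations $J$ and $J^\cfg$ are nevertheless linearly comparable, uniformly in $g$.

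Layers describe $J^\cfg(n)$ only up to finite index. In the square root range we can identify the group itself.

\begin{atheorem}\label{athm:free}
Let $n\ge1$ and $g\ge5+\sqrt{6n}$. A mapping class $\phi$ lies in $J^\cfg(n)$ if and only if
\[
\rho(\phi(\gamma))\equiv\rho(\gamma)\pmod{F^{(n+1)}}
\]
for every $\gamma\in\pi$ and every homomorphism $\rho$ from $\pi$ to a free group $F$.
\end{atheorem}

\subsection{Related work}
Dupont and Hain \cite{DH} bound the action of mapping class groups on the cohomology of configuration spaces, for any number of punctures. They prove in particular that $\bigcap_nJ^\cfg(n)$ is trivial for $g\ge2$. As $\bigcap_kJ(k)$ is trivial, Theorem \ref{athm:johnson}(3) is a form of that statement with a linear rate. We treat only the case of one puncture.

Testing a surface group against free quotients is an old idea. It underlies Baumslag's residual freeness \cite{Bau}, Levine's Lagrangian filtration \cite{Lev} and Hain's note \cite{Hain}, and handlebodies also appear in \cite{DH}. Our Proposition \ref{prop:model} repackages results of \cite{Mor,LS}. It is in the spirit of the links between configuration spaces, higher Hochschild homology and representation schemes in \cite{GH,BRY}. Other borrowed devices are credited where they are used.

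\subsection{Structure of the paper}
In Section \ref{sec:model} we identify $\ker\tri^n$ with the ideal of identities of the surface Lie algebra with values in truncated free Lie algebras. This ideal is stable under derivations, so it can be bounded above by finding derivations that do not kill a given element. Section \ref{sec:stable} does this with derivations of degree one, by an inner product estimate, and proves Theorem \ref{athm:range}. Section \ref{sec:upper} uses derivations of higher degree to prove the upper bound in Theorem \ref{athm:defect}. Section \ref{sec:lower} constructs the identities that give the lower bound. Section \ref{sec:johnson} proves Theorems \ref{athm:johnson} and \ref{athm:free}.

\section{An algebraic model for $\Ical_n^\cfg$}\label{sec:model}

\subsection{Recollections from \cite{LS}}
Let $W\subset\Sigma_g$ be the standard wedge of loops $\alpha_{\pm1},\dots,\alpha_{\pm g}$ at $*$. Then $\pi$ is the quotient of the free group $\pi_1(W)$ by the relator $\zeta=\prod_i[\alpha_i,\alpha_{-i}]$. For $X=W$ or $\Sigma_g$, put
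\[
\Hcal_n(X)=H_n^{BM}(\Conf_n(X\setminus\{*\});\QQ).
\]
Poincar\'e duality identifies $\Hcal_n(\Sigma_g)$ with $H^n(\Conf_n(\Sigma_{g,*});\QQ)$. The group $\Sfrak_n$ acts on $\Hcal_n(X)$. There is an associative cross product, which is commutative up to the block transposition and the Koszul sign. For a based loop $\gamma$, the class $\tri^n(\gamma)$ is that of the simplex $(\gamma(t_1),\dots,\gamma(t_n))$, $t_1\le\dots\le t_n$, and $\tri^0(\gamma)=1$. We use the following facts from \cite{Mor,LS}; they are also recalled in \cite{St}.
\begin{itemize}
\item[(H1)] $\tri^n(\gamma\gamma')=\sum_{p=0}^n\tri^p(\gamma)\times\tri^{n-p}(\gamma')$.
\item[(H2)] $\tri^p(\gamma)\times\tri^q(\gamma)=\sum_\sigma\sign(\sigma)\,\sigma_*\tri^{p+q}(\gamma)$, where $(\sigma(1),\dots,\sigma(p+q))$ runs over the shuffles of $(1,\dots,p)$ and $(p+1,\dots,p+q)$ \cite[Lemma 2.1]{LS}.
\item[(H3)] $\Hcal_n(W)$ is a free $\QQ\Sfrak_n$-module on the products
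\[
\tri^{n_1}(\alpha_1)\times\tri^{n_{-1}}(\alpha_{-1})\times\dots\times\tri^{n_{-g}}(\alpha_{-g}),\qquad \textstyle\sum n_i=n.
\]
\item[(H4)] The map $\Hcal_n(W)\to\Hcal_n(\Sigma_g)$ is onto. Its kernel is spanned by the $\Sfrak_n$-translates of $\tri^p(\zeta)\times\Hcal_{n-p}(W)$, $p\ge2$ \cite[Theorem 2.10]{LS}.
\item[(H5)] If $u\in\Ical$ and $\tri^n(u)=0$, then $\tri^p(u)=0$ for all $p\le n$. This comes from the truncation maps of \cite[\S2]{LS}.
\item[(H6)] $J^\cfg(n)$ is the kernel of the action of $\Gamma$ on $\Ical_n^\cfg$ \cite[Corollary 3.9]{LS}.
\end{itemize}

\subsection{Words and weights}
Let $a_i,b_i\in H$ be the classes of $\alpha_i,\alpha_{-i}$, and put
\[
\Tcal=\QQ\langle a_1,\dots,a_g,b_1,\dots,b_g\rangle,\qquad
\mu=\sum_i[a_i,b_i],\qquad T=\Tcal/(\mu).
\]
The algebra $T$ is the enveloping algebra of the Lie algebra $\pfrak\subset T$ with the same presentation. By Labute \cite{Lab}, its part of length $k$ is $T_k=\Ical^k/\Ical^{k+1}$, and $J(k)$ is the kernel of the action on $\QQ\pi/\Ical^{k+1}$. Let $\Tcal_{k,r}$ and $T_{k,r}$ be the spans of the words of length $k$ with exactly $r$ letters $b$. These are bigradings, and $T_{k,0}=\Tcal_{k,0}$.

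Call a word \emph{$i$-normal} if it does not contain $b_ia_i$ as a consecutive subword. In a lexicographic order with $b_i$ as the largest letter, $b_ia_i$ is the leading word of $\mu$, and it does not overlap itself. By the diamond lemma \cite{Ber}, the $i$-normal words are a basis of $T$, and no nonzero homogeneous element of $(\mu)$ has an $i$-normal leading word.

Let $\ufrak\subset\mathfrak{sp}(H)$ consist of the maps $a_i\mapsto0$, $b_i\mapsto\sum_js_{ij}a_j$ with $(s_{ij})$ symmetric. Let $h\in\mathfrak{sp}(H)$ be given by $a_i\mapsto a_i$, $b_i\mapsto-b_i$. By highest weight theory, an irreducible of weight $w$ has nonzero $\ufrak$-invariants, and $h$ acts on them by $w$. Since $h$ acts on $T_{k,r}$ by $k-2r$, we obtain:
\begin{itemize}
\item[(W)] A $\ufrak$-invariant element of $T_{k,r}$ lies in the weight $k-2r$ part of $T_k$. Every irreducible subrepresentation of $T_k$ contains a nonzero such element, for some $r\le k/2$.
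\end{itemize}

By \cite[Lemma 2.16]{Mas} there is a \emph{symplectic expansion}. This is a multiplicative map $\theta$ from $\pi_1(W)$ to the completion $\widehat\Tcal$ such that $\log\theta(\gamma)$ is a Lie series with linear term $[\gamma]$, and $\theta(\zeta)=\exp\mu$. We fix one. It induces isomorphisms $\QQ\pi/\Ical^{n+1}\cong\widehat T/\widehat T_{>n}$ that are the identity on each $T_k$. Through them $\Gamma$ acts on $\widehat T$, preserving $\widehat\pfrak$.

\subsection{Substitutions}
A \emph{substitution} is a continuous algebra homomorphism $f:\widehat T\to\ser R$ that takes $H$ to Lie series. Here $\Xi$ is any finite alphabet and $R$ is any commutative $\QQ$-algebra, possibly with nilpotents. We write $f_m:H\to(R\Xi)^{\otimes m}$ for the degree $m$ part of $f|_H$. The relation $f(\mu)=0$ gives
\begin{equation}\label{eq:isotropy}
(f_1\otimes f_1)(\mu)=0.
\end{equation}
For $u\in\widehat T$, let $\ord(u)\le\infty$ be the least degree of a nonzero term of $f(u)$, over all substitutions $f$. Clearly $\ord(uv)\ge\ord(u)+\ord(v)$. Define the ideal
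\[
\Kcal_n=\{u\in\widehat T:\ord(u)>n\}\supset\widehat T_{>n}.
\]

\begin{proposition}\label{prop:model}
For $n\ge1$ and $u\in\Ical$, we have $\tri^n(u)=0$ if and only if $\theta(u)\in\Kcal_n$.
\end{proposition}
\begin{proof}
Fix $\Xi$, and let $E(R)\subset\ser R$ be the group of exponentials of Lie series. By Ree's theorem \cite[Chapter 3]{Reu}, a series lies in $E(R)$ exactly when its coefficients define an algebra map from the shuffle algebra on $\Xi$ to $R$. The elements $\log\theta(\alpha_{\pm i})$ freely generate the completed free Lie algebra on $H$, and $\log\theta(\zeta)=\mu$. Hence the homomorphisms $\pi\to E(R)$ are precisely the maps $f\circ\theta$ with $f$ a substitution.

For $X=W$ or $\Sigma_g$, the cross product makes
\[
\Rcal(X)=\bigoplus_p\big(\Hcal_p(X)\otimes\sign\otimes(\QQ\Xi)^{\otimes p}\big)_{\Sfrak_p}
\]
into an algebra. It is commutative because the sign character cancels the Koszul sign. For a word $w$ of length $p$ in $\Xi$, let $c_w(\gamma)$ be the class of $\tri^p(\gamma)\otimes w$, and put $\rho_X(\gamma)=\sum_wc_w(\gamma)w$. By (H2) the $c_w(\gamma)$ satisfy the shuffle relations. So by (H1), $\rho_X$ is a homomorphism $\pi_1(X)\to E(\Rcal(X))$.

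By (H3), the products $\prod_ic_{w_i}(\alpha_i)$, indexed by $2g$-tuples of words, are a basis of $\Rcal(W)$. Thus $\Rcal(W)$ is the $2g$-th tensor power of the shuffle algebra. Consequently every homomorphism $\pi_1(W)\to E(R)$ is obtained from $\rho_W$ by an algebra map $\Rcal(W)\to R$. By (H4), $\Rcal(\Sigma_g)$ is the quotient of $\Rcal(W)$ by the $c_w(\zeta)$ with $|w|\ge2$. So every homomorphism $\pi\to E(R)$ is obtained from $\rho_{\Sigma_g}$ in the same way.

If $\tri^n(u)=0$, then by (H5) the series $\rho_{\Sigma_g}(u)$ has no terms of degree $\le n$. The same then holds for every $f(\theta(u))$. Conversely, suppose $\theta(u)\in\Kcal_n$. Take $\Xi$ of size $n$, and a word $w$ using each letter once. Then $c_w(u)=0$. Since $w$ has trivial stabiliser in $\Sfrak_n$, this means $\tri^n(u)=0$.
\end{proof}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The ideal $\Kcal_n$ is graded by length. It is stable under $\Sp(H)$ and under all derivations of $\pfrak$ of positive degree.
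\item $\Kcal_n\cap T_{k,0}=0$ for $k\le n$.
\item If $r\ge0$ and $u\in T_k^{\le k-2r}$, then $\ord(u)\ge k+r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Substitutions can be precomposed with continuous automorphisms of $\widehat\pfrak$, so these preserve $\Kcal_n$. Apply this to the scalings of $H$, to $\Sp(H)$, and to $\exp(tD)$ for $t\in\QQ$. The last is polynomial in $t$ modulo $\widehat T_{>n}$, with linear coefficient $D$.

(2) Use the substitution $a_i\mapsto\xi_i$, $b_i\mapsto0$, where $\Xi=\{\xi_1,\dots,\xi_g\}$.

(3) This is the pigeonhole argument of \cite[Theorem 3.8]{St}. The element $u$ is a sum of tensors with $r$ copies of $\mu$ inserted in disjoint pairs of slots \cite[\S17.3]{FH}. If $\sum m_i<k+r$, then $f_{m_1}\otimes\dots\otimes f_{m_k}$ applies $f_1\otimes f_1$ to one of these copies. It therefore vanishes by \eqref{eq:isotropy}.
\end{proof}

It follows that $K_{n,k}=\Kcal_n\cap T_k$, and that $J^\cfg(n)$ is the kernel of the action of $\Gamma$ on $\widehat T/\Kcal_n$. Part (3) with $r=n+1-k$ recovers \eqref{eq:stavrou}.

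\subsection{Lowering derivations}
Let $\Phi_1,\dots,\Phi_g$ be Lie polynomials of length $d+1\ge2$ in $a_1,\dots,a_g$ with $\sum_i[a_i,\Phi_i]=0$. The derivation $D$ of $\Tcal$ with $Da_i=0$ and $Db_i=\Phi_i$ kills $\mu$. We call it a \emph{lowering derivation of degree $d$}. It maps $T_{k,r}$ to $T_{k+d,r-1}$ and preserves $\Kcal_n$.

Suppose that $u\in\Kcal_n\cap T_{k,r}$, and that $D_r\cdots D_1u\ne0$ for lowering derivations of degrees $d_1,\dots,d_r$. Then Lemma \ref{lem:basic}(2) gives $k+\sum d_i\ge n+1$, that is,
\begin{equation}\label{eq:detect}
k-2r\le3k-2(n+1)+2\sum_i(d_i-1).
\end{equation}
So to bound the defect we must remove the letters $b$ with derivations of small degree, without ever reaching zero.

\section{The square root range}\label{sec:stable}
For each three-element subset $\tau\subset\{1,\dots,g\}$, let $\epsilon^\tau_{ijl}$ be the sign of the ordering $(i,j,l)$ if $\{i,j,l\}=\tau$, and zero otherwise. Then
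\[
D_\tau b_i=\sum_{j,l}\epsilon^\tau_{ijl}\,a_ja_l
\]
defines a lowering derivation of degree one.

\begin{proposition}\label{prop:cubic}
Let $r\ge1$. If a nonzero element of $T_{k,r}$ is killed by every $D_\tau$, then
\[
(g-4)r\le2k\qquad\text{and}\qquad g^2-9g+12\le6k.
\]
\end{proposition}

We extend scalars to $\RR$ and declare the words of $\Tcal$ orthonormal. The proof estimates $\sum_\tau\|D_\tau u\|^2$ from both sides.

\subsection{A spectral gap}
Let $c_p$ contract positions $p,p+1$ of a word against $\mu$. Thus $a_ib_j\mapsto\delta_{ij}$, $b_ia_j\mapsto-\delta_{ij}$, and other pairs go to zero. Its adjoint $c_p^*$ inserts $\mu$. The next lemma is proved by squaring, as is usual for spin chains \cite{Kna}.

\begin{lemma}\label{lem:gap}
If $v\in(\mu)$ is homogeneous, then $\sum_p\|c_pv\|^2\ge(2g-2)\|v\|^2$.
\end{lemma}
\begin{proof}
Let $Q_p=c_p^*c_p$ and $Q=\sum_pQ_p$. We have $c_pc_p^*=2g$ and $c_pc_{p+1}^*=-1$. Hence $Q_p^2=2gQ_p$, and for any $x$,
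\[
2|\langle Q_px,Q_{p+1}x\rangle|\le\|c_px\|^2+\|c_{p+1}x\|^2.
\]
For $|p-q|\ge2$ the positive semidefinite operators $Q_p,Q_q$ commute, so $Q_pQ_q\ge0$. Altogether $Q^2\ge(2g-2)Q$, and the nonzero eigenvalues of $Q$ are at least $2g-2$. The ideal $(\mu)$ is the orthogonal complement of $\ker Q$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cubic}}
Both inequalities are trivial for $g\le4$, so let $g\ge5$. After rescaling, represent the element by a unit vector $u\in\Tcal_{k,r}$ orthogonal to $(\mu)$. Then $c_pu=0$ for all $p$, and $D_\tau u\in(\mu)$ for all $\tau$.

Let $\nu_p$ be the squared norm of the part of $u$ with a letter $b$ in position $p$, so that $\sum_p\nu_p=r$. Write $D_\tau=\sum_pD_{\tau,p}$, where $D_{\tau,p}$ acts on position $p$. Put $S=\sum_\tau\|D_\tau u\|^2$. We will use
\begin{equation}\label{eq:eps}
\sum_{\tau,l}\epsilon^\tau_{ijl}\epsilon^\tau_{xyl}=(g-2)(\delta_{ix}\delta_{jy}-\delta_{iy}\delta_{jx}).
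\end{equation}
As a matrix indexed by the pairs $(i,j)$ and $(x,y)$, this has norm $2(g-2)$.

\smallskip
\emph{Upper bound for $S$.}
The term $c_pD_{\tau,q}u$ vanishes for $|p-q|\ge2$, because the contraction can then be performed first. It also vanishes for $q=p$, where two letters $a$ are contracted. The two remaining terms give
\[
c_pD_\tau u=\pm N_{\tau,p-1}u\pm N_{\tau,p}u.
\]
Here $N_{\tau,p}$ acts on positions $p,p+1$ by $b_ib_j\mapsto\sum_l\epsilon^\tau_{ijl}a_l$, kills other pairs, and is zero if $p$ is out of range. By \eqref{eq:eps}, $\sum_\tau\|N_{\tau,p}u\|^2\le2(g-2)\nu_p$. So $\sum_{\tau,p}\|c_pD_\tau u\|^2\le8(g-2)r$, and Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:Supper}
S\le\frac{4(g-2)}{g-1}\,r.
\end{equation}

\smallskip
\emph{Equal and adjacent positions.}
Expand $S=\sum_{\tau,p,q}\langle D_{\tau,p}u,D_{\tau,q}u\rangle$. The terms with $p=q$ sum to $(g-1)(g-2)r$.

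For $p\ne q$, define $t_{p,q}$ on words as follows. If for some $i$ the word has $b_i$ in position $p$ and $a_i$ in position $q$, delete both letters; otherwise send it to zero. Then $c_p=t_{p+1,p}-t_{p,p+1}$, so $t_{p+1,p}u=t_{p,p+1}u$. By \eqref{eq:eps}, the operator $\sum_\tau D_{\tau,p+1}^*D_{\tau,p}$ acts on positions $p,p+1$ by
\[
b_ia_y\mapsto(g-2)\Big(\delta_{iy}\sum_ja_jb_j-a_yb_i\Big),
\]
and kills other pairs. Therefore
\[
\sum_\tau\langle D_{\tau,p}u,D_{\tau,p+1}u\rangle
\ge(g-2)\big(\|t_{p,p+1}u\|^2-\sqrt{\nu_p\nu_{p+1}}\big).
\]
The terms with $|p-q|=1$ thus sum to at least $-2(g-2)r$. Writing $S'$ for the sum of the terms with $|p-q|\ge2$, we have
\begin{equation}\label{eq:Slower}
S\ge(g-2)(g-3)r+S'.
\end{equation}

\smallskip
\emph{Distant positions, first estimate.}
For $q\ge p+2$ we have $D_{\tau,q}^*D_{\tau,p}=D_{\tau,p}D_{\tau,q-1}^*$. Hence $\langle D_{\tau,p}u,D_{\tau,q}u\rangle=\langle D_{\tau,q-1}^*u,D_{\tau,p}^*u\rangle$. Using \eqref{eq:eps} again,
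\[
S'=\sum_\tau\Big(\Big\|\sum_pD_{\tau,p}^*u\Big\|^2-\sum_p\|D_{\tau,p}^*u\|^2\Big)\ge-2(g-2)k.
\]
By \eqref{eq:Supper}, $S\le(g-2)r$. Together with \eqref{eq:Slower}, this gives $(g-4)r\le2k$.

\smallskip
\emph{Distant positions, second estimate.}
For $q\ge p+2$, the operator $\sum_\tau D_{\tau,q}^*D_{\tau,p}$ is supported on words with a letter $b$ in position $p$ and letters $a$ in positions $q-1,q$. Omitting the letters before $p$ and after $q$, it is given by
\[
b_i\,w\,a_xa_y\ \mapsto\ [a_x,a_y]\,w\,b_i+\sum_m[\delta_{ix}a_y-\delta_{iy}a_x,\,a_m]\,w\,b_m.
\]
The first summand is an operator of norm at most $2$. Its total contribution to $S'$ has absolute value at most $\sum_{p<q}4\sqrt{\nu_p\nu_q}\le2(k-1)r$.

The second summand is $Y^*X$, where
\begin{align*}
X(b_i\,w\,a_xa_y)&=w\otimes(\delta_{ix}a_y-\delta_{iy}a_x),\\
Y(a_ja_l\,w\,b_m)&=w\otimes(\delta_{lm}a_j-\delta_{jm}a_l),
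\end{align*}
and $X,Y$ vanish on words of other shapes. We have $\|Xu\|\le\|t_{p,q-1}u\|+\|t_{p,q}u\|$ and $\|Yu\|\le\|t_{q,p}u\|+\|t_{q,p+1}u\|$. So
\[
2|\langle Xu,Yu\rangle|\le2\big(\|t_{p,q-1}u\|^2+\|t_{p,q}u\|^2+\|t_{q,p}u\|^2+\|t_{q,p+1}u\|^2\big).
\]
When we sum over $q\ge p+2$, each ordered pair of positions occurs at most twice on the right. So the total contribution has absolute value at most $4\sum_{p\ne q}\|t_{p,q}u\|^2$.

Now fix $p$. The block matrix $(t_{p,q}t_{p,q'}^*)_{q,q'}$ has $k-1$ rows. Its diagonal blocks equal $g$. Its other blocks are partial permutations of words, of norm at most one. So it has norm at most $g+k-2$, whence $\sum_q\|t_{p,q}u\|^2\le(g+k-2)\nu_p$. We conclude that
\[
S'\ge-2(k-1)r-4(g+k-2)r.
\]
By \eqref{eq:Supper} and \eqref{eq:Slower}, $4r\ge S\ge(g^2-9g+16-6k)r$. This is the second inequality.\qed

\subsection{Proof of Theorem \ref{athm:range}}
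We prove a slightly more general statement, which is needed again in Section \ref{sec:johnson}.

\begin{corollary}\label{cor:maximal}
Let $M\subset T$ be a graded subspace, stable under $\Sp(H)$ and all $D_\tau$, with $M\cap T_{j,0}=0$ for $j\le n$. If $1\le k\le n$ and $g\ge5+\min(\sqrt{6n},3\sqrt k)$, then $M\cap T_k\subset T_k^{\le3k-2(n+1)}$.
\end{corollary}
\begin{proof}
Otherwise, by (W), there is a nonzero $u\in M\cap T_{k,r}$ with $r\le k/2$ and $k+r\le n$. Put $L=\min(n,3k/2)$, so that $k+r\le L$. The hypothesis reads $g\ge5+\sqrt{6L}$. It implies $(g-3)(g-6)>6L$, that is, $g^2-9g+12>6(L-1)$.

We may therefore apply Proposition \ref{prop:cubic} in the lengths $k,\dots,k+r-1$ in turn. This gives $\tau_1,\dots,\tau_r$ with $D_{\tau_r}\cdots D_{\tau_1}u\ne0$. That element lies in $M\cap T_{k+r,0}=0$, a contradiction.
\end{proof}

By Lemma \ref{lem:basic} the corollary applies to $M=\Kcal_n\cap T$. This proves Theorem \ref{athm:range}.

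\section{Upper bound for the defect}\label{sec:upper}
When all the $D_\tau$ kill an element, we use the following result instead. It holds for every $g\ge2$.

\begin{proposition}\label{prop:higher}
Let $r,m\ge1$. If a nonzero element of $T_{k,r}$ is killed by every lowering derivation of degree $24m+3$, then $(g-1)^3m^2r\le k$.
\end{proposition}

We construct a family of derivations that degenerate, all at once, to operators replacing a single letter by a single word.

\subsection{A supply of trees}
In this section we write $x=a_1$ and call $a_2,\dots,a_g$ the \emph{$y$-letters}. For a word $w$ in the $a_i$, let $\inv(w)$ be the number of pairs of positions in which a $y$-letter precedes an $x$. For a homogeneous $v\in\Tcal$, let $\Cyc(v)$ be the sum of its cyclic rotations.

For integers $0\le s,t<m$ put
\[
p_0=8m,\quad p_1=8m+t+2s,\quad p_2=7m-2t-3s,\quad p_3=m+t,\quad p_4=s.
\]
Then
\begin{equation}\label{eq:exponents}
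\min(p_0,p_1)>p_2>p_3>p_4,\qquad\sum p_i=24m,\qquad p_2+2p_3+3p_4=9m.
\end{equation}
Let $\Bcal$ be the set of words
\[
\beta=x^{p_0+p_1-1}a_{j_1}x^{p_2}a_{j_2}x^{p_3}a_{j_3}x^{p_4}a_{j_4},
\]
for all $s,t$ and all $j_1,\dots,j_4\ge2$. It consists of $(g-1)^4m^2$ words, all of length $24m+3$. No $\beta$ overlaps itself. Indeed, a prefix that is also a suffix ends in a $y$-letter, so it contains the initial run of $x$, which occurs nowhere else in $\beta$.

\begin{lemma}\label{lem:trees}
For every $\beta\in\Bcal$ and $j\ge2$ there is a lowering derivation of degree $24m+3$ whose tensor $\Phi=\sum_ia_i\Phi_i=\sum_i\Phi_ia_i$ has the following properties. Every word of $\Phi$ has $24m$ letters $x$ and five $y$-letters. The word $x\beta a_j$ has coefficient $1$ and $\inv=9m$. All other words have $\inv>9m$.
\end{lemma}
\begin{proof}
Put $j_0=j$ and $Y_i=\ad(x)^{p_i}(a_{j_i})$. Let
\[
\Phi=\Cyc\big([[[Y_1,Y_2],Y_3],Y_4]\cdot Y_0\big).
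\]
Being invariant under rotation, $\Phi$ has the form $\sum a_i\Phi_i=\sum\Phi_ia_i$. The $\Phi_i$ are Lie polynomials by the usual re-rooting of a tree. Namely, regard all the letters in the expression as distinct variables. For each variable $\xi$, the identities $\Cyc(AB)=\Cyc(BA)$ and $\Cyc([A,B]B')=\Cyc(A[B,B'])$ rewrite $\Phi$ as $\Cyc(\xi R_\xi)$, with $R_\xi$ a Lie polynomial in the other variables. So $\Phi=\sum_\xi\xi R_\xi$.

A term of $\Phi$ is obtained by choosing a term of the outer bracket, a term $x^{p_i-q_i}a_{j_i}x^{q_i}$ of each $Y_i$, and a rotation. If it ends in $x$, moving that letter to the front lowers $\inv$. So consider a term that ends in a $y$-letter. Suppose its $y$-letters come from $Y_{i_1},\dots,Y_{i_5}$, in this order. Then
\[
\inv=p_{i_2}+2p_{i_3}+3p_{i_4}+(q_{i_1}+q_{i_2}+q_{i_3}+q_{i_4})+4(p_{i_5}-q_{i_5}).
\]
By \eqref{eq:exponents} this is at least $9m$. Equality holds exactly when $(i_2,i_3,i_4)=(2,3,4)$, $q_{i_1}=\dots=q_{i_4}=0$ and $q_{i_5}=p_{i_5}$. The order $(0,2,3,4,1)$ does not occur, since $Y_2Y_3Y_4Y_1$ is not a term of the outer bracket. The order $(1,2,3,4,0)$ occurs once. It gives $x\beta a_j$ with coefficient $(-1)^{p_0}=1$.
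\end{proof}

\subsection{Proof of Proposition \ref{prop:higher}}
\emph{Step 1: degeneration.}
Assign to each letter $\ell$ a \emph{type} $(\ell',\ell'')\in\ZZ^2$, as follows, where $l\ge2$:
\[
a_1:(1,0),\qquad a_l:(0,1),\qquad b_1:(24m-1,5),\qquad b_l:(24m,4).
\]
The type of a word is the sum of the types of its letters. Extend $\inv$ to all words by $\inv(\ell_1\cdots\ell_k)=\sum_{p<q}\ell_p''\ell_q'$. Replacing a subword $w$ by a word $\tilde w$ of the same type changes $\inv$ by $\inv(\tilde w)-\inv(w)$. The \emph{initial form} of a nonzero element of $\Tcal$ is its part with least $\inv$.

All words of $\mu$ have the same type, and the initial form of $\mu$ is
\[
\mu_0=a_1b_1-\sum_{l\ge2}b_la_l.
\]
So the span of the initial forms of elements of $(\mu)$ contains $(\mu_0)$. In each length this span has the same dimension as $(\mu)$. By the diamond lemma, the $2$-normal words span a complement to $(\mu_0)$ as well as to $(\mu)$. Hence the span of the initial forms equals $(\mu_0)$.

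Let $D$ be the derivation attached to $(\beta,j)$ by Lemma \ref{lem:trees}. Every word of $\Phi_i$ has the type of $b_i$. Also $\inv(xw)=\inv(w)=\inv(wa_l)$ for $l\ge2$. So $D$ raises $\inv$ by at least $9m$. The part raising it by exactly $9m$ is the derivation $D^0$ with
\[
D^0b_1=\beta a_j,\qquad D^0b_j=a_1\beta,
\]
which kills all other letters.

Represent the given element of $T_{k,r}$ by a combination $u$ of $2$-normal words, with initial form $u_0$. Then $D^0u_0$ is either zero or the initial form of $Du\in(\mu)$. In both cases $D^0u_0\in(\mu_0)$.

\smallskip
\emph{Step 2: removing the relation.}
Define an algebra map $\Theta$ from $\Tcal$ to the free algebra on $a_1,\dots,a_g,z_2,\dots,z_g$ by
\[
a_i\mapsto a_i,\qquad b_1\mapsto\sum_{l\ge2}z_la_l,\qquad b_l\mapsto a_1z_l\quad(l\ge2).
\]
Then $\Theta(\mu_0)=0$. Moreover $\Theta D^0=\partial_{j,\beta}\Theta$, where $\partial_{j,\beta}$ is the derivation that sends $z_j$ to $\beta$ and kills the other letters. So $v=\Theta(u_0)$ is killed by every $\partial_{j,\beta}$. Each word of $v$ has $r$ letters $z$ and $k$ letters $a$.

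We claim that $v\ne0$. In a lexicographic order with $z_2$ largest, the leading word of $\Theta(w)$ is obtained from $w$ by $b_1\mapsto z_2a_2$ and $b_l\mapsto a_1z_l$. A $2$-normal word $w$ can be recovered from it: a $z_2$ followed by $a_2$ comes from $b_1$, and every other $z_l$ comes from $b_l$. Thus the images of the $2$-normal words have distinct leading words, which proves the claim.

\smallskip
\emph{Step 3: counting.}
Extend scalars to $\RR$ and make the words orthonormal. Let $N_j$ and $N_\beta$ multiply a word by its number of occurrences of $z_j$ and of $\beta$, respectively.

Fix $j$ and $\beta$. Since $\beta$ does not overlap itself, exchanging a $z_j$ for a $\beta$, or conversely, neither creates nor destroys any other occurrence of $\beta$. The words connected by such exchanges therefore span a tensor power of the plane with basis $z_j,\beta$. On it $\partial=\partial_{j,\beta}$ is the standard raising operator of $\mathfrak{sl}_2$, so $\partial^*\partial-\partial\partial^*=N_j-N_\beta$. As $\partial v=0$, we get
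\[
\langle N_jv,v\rangle\le\langle N_\beta v,v\rangle.
\]
Sum over $j\ge2$ and $\beta\in\Bcal$. At most one word of $\Bcal$ starts at any given letter $a$, and none starts at a letter $z$. We obtain $|\Bcal|\,r\le(g-1)k$, as required.\qed

\subsection{Proof of the upper bound in Theorem \ref{athm:defect}}
By (W), it suffices to bound $k-2r$ for a nonzero $u\in\Kcal_n\cap T_{k,r}$ with $r\le k/2$. Apply $r$ lowering derivations to $u$ in succession, keeping the result nonzero. At each step use one of degree one if possible. Otherwise use one of degree $24m+3$ with $m$ minimal, which exists by Proposition \ref{prop:higher}. Let $d_1,\dots,d_r$ be the degrees, let $e=\sum(d_i-1)$, and let $N=k+r+e$ be the final length. By \eqref{eq:detect} it is enough to show $e\le Ck/g$.

Consider the step at which $j$ letters $b$ remain, and suppose degree one is not possible. The current length is at most $N$, so Proposition \ref{prop:cubic} gives $(g-4)j\le2N$. For $g\ge8$ this implies $j\le4N/g$. For $g<8$ the same inequality follows from $j\le k/2$. Thus
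\[
j\le L:=\min(k/2,\,4N/g).
\]
By Proposition \ref{prop:higher}, $m\le1+\sqrt{N/((g-1)^3j)}$. The step contributes $24m+2$ to $e$. Since $\sum_{j\le L}j^{-1/2}\le2\sqrt L$, we get
\begin{equation}\label{eq:cost}
e\le26L+48\sqrt{NL/(g-1)^3}.
\end{equation}
Using $L\le k/2$ in \eqref{eq:cost} gives $N\le\frac{29}2k+34\sqrt{Nk}$, whence $N\le1200k$. Using instead $L\le4N/g$ and $(g-1)^3\ge g/2$ gives $e\le240N/g$. Therefore $e\le3\cdot10^5\,k/g$.\qed

\section{Lower bound for the defect}\label{sec:lower}
We now construct elements whose order is larger than their weight predicts. As in the theory of generalised polynomial identities \cite{Ami}, we alternate over a basis of a finite-dimensional space. The main point is to do this over every ring $R$, without dividing.

\subsection{Alternating elements}
Write
\[
\St(v_1,\dots,v_N)=\sum_{\sigma\in\Sfrak_N}\sign(\sigma)\,v_{\sigma(1)}\cdots v_{\sigma(N)}.
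\]
Put $\omega=\St(a_1,\dots,a_g)$. For $1\le s\le g-1$ put
\[
\kappa_s=\St\big(b_2,\dots,b_{s+1},\ (a_i)_{1\le i\le g},\ ([a_i,a_j])_{i<j}\big)\in\Tcal_{g^2+s,\,s}.
\]

\begin{lemma}\label{lem:kappa}
The element $\kappa_s$ is $\ufrak$-invariant and nonzero in $\Tcal$.
\end{lemma}
\begin{proof}
Replacing any $b_i$ by a combination of the $a_j$ gives zero, by alternation. This proves invariance.

Fix a lexicographic order. The leading words of the arguments are distinct, and each is a letter or a product of two different letters. So no two of them commute. In an arrangement that maximises their concatenation, consecutive words $v,w$ satisfy $vw>wv$. This is equivalent to the inequality $vvv\cdots>www\cdots$ of infinite words, so it determines the arrangement. The largest word therefore arises from just one term of $\St$ and does not cancel.
\end{proof}

\begin{lemma}\label{lem:cramer}
Let $f$ be a substitution, and let $\mathfrak a\subset R$ be the ideal generated by the coefficients of the degree $g$ part of $f(\omega)$. For each $\eta\in\mathfrak a$ and each $i$, the series $\eta^5f(b_i)$ is an $R$-linear combination of the $f(a_j)$ and the $f([a_j,a_l])$, up to terms of degree at least $3$.
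\end{lemma}
\begin{proof}
Put $A_i=f_1(a_i)$ and $B_i=f_1(b_i)$. The ideal $\mathfrak a$ is generated by the $g\times g$ minors of $(A_1,\dots,A_g)$. So $\eta=\lambda(A_1,\dots,A_g)$ for an alternating $R$-multilinear form $\lambda$ on $R\Xi$. Let $q_j(w)$ be the result of replacing $A_j$ by $w$ in this expression, and put $\Pi(w)=\sum_jq_j(w)A_j$. Then $q_j(A_i)=\eta\delta_{ij}$ and $\Pi(A_i)=\eta A_i$.

By \eqref{eq:isotropy}, $\sum_jA_j\wedge B_j=0$. Multiplying by $\bigwedge_{j\ne i}A_j$ gives $A_1\wedge\dots\wedge A_g\wedge B_i=0$. Contracting with $\lambda$ gives Cramer's rule $\Pi(B_i)=\eta B_i$. Also, applying $q_i\otimes q_j$ to \eqref{eq:isotropy} shows that $\eta q_j(B_i)$ is symmetric in $i$ and $j$. Hence the Lie series
\[
E_i=\eta^2f(b_i)-\sum_j\eta\,q_j(B_i)f(a_j)
\]
have no linear term and satisfy $\sum_i[f(a_i),E_i]=0$.

Let $C_i$ be the quadratic term of $E_i$, an antisymmetric tensor. In degree three the last relation reads $\sum_lA_l\otimes C_l=\sum_lC_l\otimes A_l$. Applying $q_i$ to the first slot shows that $\eta C_i$ has the form $\sum_lw_l\otimes A_l$. So $(1\otimes\Pi)(\eta C_i)=\eta^2C_i$. By antisymmetry the same holds for $\Pi\otimes1$. Thus
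\[
\eta^3C_i=(\Pi\otimes\Pi)(\eta C_i),
\]
which is a combination of the $[A_j,A_l]$. Subtracting the same combination of the $f([a_j,a_l])$ from $\eta^3E_i$ leaves only terms of degree at least $3$.
\end{proof}

\begin{lemma}\label{lem:block}
The order of $\kappa_s\omega^{6s}$ exceeds its length by at least $2s$.
\end{lemma}
\begin{proof}
Fix a substitution $f$. For homogeneous $u$, say that a term of $f(u)$ has \emph{excess} $j$ if its degree is $j$ more than the length of $u$. By Lemma \ref{lem:cramer} and alternation, $\eta^{5s}f(\kappa_s)$ has no terms of excess less than $2s$, for any $\eta\in\mathfrak a$. By polarisation, the powers $\eta^{5s}$ generate $\mathfrak a^{5s}$. So $\mathfrak a^{5s}$ annihilates all terms of $f(\kappa_s)$ of excess less than $2s$.

Expand $f(\kappa_s)f(\omega)^{6s}$ into products of homogeneous terms, and consider a product of total excess less than $2s$. By Lemma \ref{lem:kappa}, (W) and Lemma \ref{lem:basic}(3), its first factor vanishes unless it has excess at least $s$. In that case at least $5s$ of the other factors have excess zero. Those factors have coefficients in $\mathfrak a$, so the product vanishes.
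\end{proof}

\subsection{Lie elements of large order}

\begin{proposition}\label{prop:lie}
Let $r\ge1$ and $k\ge g^2+(7g+3)r$. There is a nonzero $v\in\pfrak\cap T_k$ of weight $k-2r-2$ with $\ord(v)\ge k+2r+1$.
\end{proposition}
\begin{proof}
Write $r$ as a sum of $\lceil r/(g-1)\rceil$ integers $s$ between $1$ and $g-1$. Multiply the corresponding elements $\kappa_s\omega^{6s}$. Since $g^2/(g-1)\le g+2$, the product has length
\[
\lceil r/(g-1)\rceil g^2+(6g+1)r\le g^2+(r-1)(g+2)+(6g+1)r\le k-4.
\]
Multiplying by a power of $a_1$ gives a nonzero $\ufrak$-invariant $u\in\Tcal_{k-4,r}$. It does not involve $b_1$, and $\ord(u)\ge k-4+2r$ by Lemma \ref{lem:block}.

The Lie polynomial $z=\sum_i[[a_i,a_2],[b_i,a_2]]\in\Tcal_{4,1}$ is $\ufrak$-invariant, so $\ord(z)\ge5$. Extend $\ad$ multiplicatively from letters to words, and put $v=\ad(u)(z)$. This is a $\ufrak$-invariant Lie polynomial in $\Tcal_{k,r+1}$, so it has weight $k-2r-2$. A substitution takes letters to Lie series, so $f(v)=\ad(f(u))(f(z))$. Hence $\ord(v)\ge k+2r+1$.

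The part of $v$ beginning with $b_1$ is $\pm b_1a_2[a_1,a_2]\bar u$, where $\bar u$ is $u$ with its words reversed. In a lexicographic order with $b_1$ largest, the leading word of $v$ is therefore $1$-normal. So $v\ne0$ in $T$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{athm:defect}]
For $n=k+2r$, the element $v$ lies in $K_{n,k}$. Its weight is $k-2r-2=3k-2(n+1)+2r$. So $e_g(k)\ge r$ whenever $k\ge g^2+(7g+3)r$. The case $r=1$ gives the last assertion of the theorem.
\end{proof}

\section{The kernels $J^\cfg(n)$}\label{sec:johnson}

\subsection{Derivations}
Let $\dfrak_k$ be the space of derivations of $\pfrak$ of degree $k\ge1$, and put
\[
\dfrak_{n,k}=\{D\in\dfrak_k:D(H)\subset\Kcal_n\}.
\]
To pass from $T_{k+1}$ to $\dfrak_k$ without losing weight we use cyclic symmetry, as in \cite[\S5]{St}. The version below needs no assumption on the genus.

\begin{lemma}\label{lem:cyclic}
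Let $k,r\ge1$.
\begin{enumerate}
\item An element $c\in T_k$ that commutes with $a_1$ and $a_2$ is zero.
\item If $D\in\dfrak_k$ satisfies $Da_i=0$ and $Db_i\in T_{k+1,r}$ for all $i$, then $D=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Multiplication by $a_1$ on either side preserves $2$-normal words. So the $2$-normal form of $c$ commutes with $a_1$ in $\Tcal$, and is a multiple of $a_1^k$. Since $T_{k+1,0}=\Tcal_{k+1,0}$, it commutes with $a_2$ only if it is zero.

(2) Lift $D$ to a bihomogeneous derivation $\tilde D$ of the free Lie algebra on $H$. Then $\tilde D\mu$ lies in the Lie ideal generated by $\mu$ and has length at least $3$. So it equals $\sum_i([t_i,b_i]+[a_i,s_i])$ with $s_i,t_i$ in that ideal. After subtracting $t_i$ from $\tilde Da_i$ and $s_i$ from $\tilde Db_i$, we may assume $\tilde D\mu=0$. This says that
\[
\Psi=\sum_i(a_i\,\tilde Db_i-b_i\,\tilde Da_i)\in\Tcal_{k+2,r}
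\]
is invariant under rotation.

Every word of $\Psi$ has $r$ letters $b$. Applying $\Cyc$ to the part of $\Psi$ that begins with a letter $b$ therefore gives $r\Psi$. That part lies in $(\mu)$, because $Da_i=0$. Hence $\Psi=\Cyc(\mu c)$ for some $c\in\Tcal$ of length $k$.

All rotations of $\mu c$ lie in $H\cdot(\mu)$, except possibly $\mu c$ itself and $\sum_i(b_ica_i-a_icb_i)$. Comparing first letters gives $Db_i=[b_i,c]$ and $Da_i=[a_i,c]$ in $T$. By (1), $c=0$ in $T$, and so $D=0$.
\end{proof}

\begin{proposition}\label{prop:der}
Let $1\le k<n$, and suppose that $K_{n,k+1}\subset T_{k+1}^{\le3k-2n+1+2e}$. Then
\[
\dfrak_k^{\le3k-2n}\subset\dfrak_{n,k}\subset\dfrak_k^{\le3k-2n+2e}.
\]
\end{proposition}
\begin{proof}
Evaluation maps $\dfrak_k^{\le3k-2n}\otimes H$ into $T_{k+1}^{\le3k-2n+1}$. The latter lies in $\Kcal_n$ by \eqref{eq:stavrou}. This gives the first inclusion.

For the second, take a nonzero $\ufrak$-invariant $D$ in an irreducible summand of $\dfrak_{n,k}$ of weight $w$. Each $Da_i\in K_{n,k+1}$ is $\ufrak$-invariant, and $h$ acts on it by $w+1$. If some $Da_i$ is nonzero, the hypothesis gives $w\le3k-2n+2e$.

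Suppose instead that all $Da_i$ vanish. As $h$ acts on $Db_i$ by $w-1$, all $Db_i$ lie in a single $T_{k+1,r}$. If $r=0$ they vanish by Lemma \ref{lem:basic}(2). If $r\ge1$ they vanish by Lemma \ref{lem:cyclic}(2). Both cases contradict $D\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{athm:johnson}}
Each $\phi\in J(1)$ acts pro-unipotently on $\widehat T$, so it has a logarithm in $\prod_{j\ge1}\dfrak_j$. It lies in $J(k)$ exactly when the components of degree less than $k$ vanish. The component of degree $k$ is then the Johnson homomorphism, which embeds $G_k$ equivariantly in $\dfrak_k$. Since $\Kcal_n$ is a graded ideal, $\phi$ lies in $J^\cfg(n)$ exactly when $\log\phi\in\prod_j\dfrak_{n,j}$.

We use Malcev's theorem in the following form \cite[Chapter 6]{Seg}. For a finitely generated subgroup of a unipotent group over $\QQ$, the span of its logarithms is a Lie algebra. Every element of this span has a positive integer multiple that is the logarithm of an element of the subgroup.

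\smallskip
(1) We have $G_{n,k}\subset G_k\cap\dfrak_{n,k}$. Proposition \ref{prop:der} applies with $e=e_g(k+1)$. Under the genus hypothesis it applies with $e=0$, by Theorem \ref{athm:range}. It remains to prove $G_k^{\le3k-2n}\subset G_{n,k}$.

The group $\Gamma$ acts by conjugation on $\mathfrak e=\prod_{j\ge k}\dfrak_j/\prod_{j\ge n}\dfrak_j$. It preserves $\mathfrak k=\bigoplus_{k\le j<n}\dfrak_{n,j}$, the subspace acting by zero on $\widehat T/\Kcal_n$. It also preserves the span $\mathfrak t$ of the logarithms of the finitely generated nilpotent group $J(k)/J(n)$.

By Proposition \ref{prop:der}, every composition factor of the $\Gamma$-module $\mathfrak e/\mathfrak k$ is an algebraic irreducible of weight greater than $3k-2n$. The same then holds for its submodule $\mathfrak t/(\mathfrak t\cap\mathfrak k)$. Projection to degree $k$ maps $\mathfrak t$ onto $G_k$. By Malcev's theorem it maps $\mathfrak t\cap\mathfrak k$ onto $G_{n,k}$. So $G_k/G_{n,k}$ has no irreducible of weight at most $3k-2n$, as required.

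\smallskip
(2) Take $v$ from Proposition \ref{prop:lie}. The elements of $[v,H]$ have order at least $k+2r+2>n$, so $\ad(v)\in\dfrak_{n,k}$. This derivation is nonzero by Lemma \ref{lem:cyclic}(1). Its weight is $k-2r-2=3k-2n+2r$.

By Malcev's theorem, the span of $\log\theta(\pi)$ in $\pfrak/\pfrak_{>n}$ is a Lie subalgebra. It surjects onto $H$, so it is everything. Hence there are $\gamma\in\pi$ and an integer $m>0$ with $\log\theta(\gamma)\equiv mv$ modulo $\widehat T_{>n}$. Conjugation by $\gamma$ is induced by a point-pushing mapping class. Its logarithm is $m\ad(v)$ in degrees less than $n$. So this mapping class lies in $J^\cfg(n)\cap J(k)$, and $\ad(v)\in G_{n,k}$.

\smallskip
(3) Let $\ell=\lfloor2n/(3+2C/g)\rfloor$. For $1\le j\le\ell$ we have $3j-2(n+1)+2Cj/g<0$, so $K_{n,j}=0$ by Theorem \ref{athm:defect}. Thus $\Kcal_n\subset\widehat T_{>\ell}$, and $J^\cfg(n)$ acts trivially on $\QQ\pi/\Ical^{\ell+1}$.\qed

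\subsection{Proof of Theorem \ref{athm:free}}
It is enough to consider finitely generated free groups $F$. Let $\Ical_F\subset\QQ F$ be the augmentation ideal, and put
\[
\Kcal'=\{u\in\QQ\pi:\rho(u)\in\Ical_F^{n+1}\text{ for all }\rho:\pi\to F\}.
\]
This is a $\Gamma$-stable ideal between $\Ical^{n+1}$ and $\Ical$. Sending a basis of $F$ to the exponentials of distinct letters turns each $\rho$ into a homomorphism $\pi\to E(\QQ)$, and $\Ical_F^{n+1}$ is the preimage of the series with no terms of degree $\le n$. So $\Ical\cap\ker\tri^n\subset\Kcal'$ by Proposition \ref{prop:model}.

We check that $M=\gr\Kcal'\subset T$ satisfies the hypotheses of Corollary \ref{cor:maximal}. It is stable under $\Sp_{2g}(\ZZ)$, hence under $\Sp(H)$ by Zariski density. Applying $\phi-1$ for $\phi\in J(1)$ shows that it is stable under $G_1\subset\dfrak_1$. By Johnson's theorem \cite{Joh}, $G_1=\Lambda^3H$, and $D_{\{i,j,l\}}$ is the element $\pm a_i\wedge a_j\wedge a_l$. Finally, the homomorphism that kills all $\alpha_{-i}$ maps $\pi$ onto the free group on $\alpha_1,\dots,\alpha_g$. It shows that $M\cap T_{j,0}=0$ for $j\le n$.

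The corollary and \eqref{eq:stavrou} give $M\cap T_k\subset K_{n,k}$ for $1\le k\le n$. Therefore $\Kcal'=\Ical\cap\ker\tri^n$. By (H6), $\phi\in J^\cfg(n)$ if and only if $\rho(\phi(\gamma))-\rho(\gamma)\in\Ical_F^{n+1}$ for all $\gamma$ and $\rho$. By Magnus' theorem $F\cap(1+\Ical_F^{n+1})=F^{(n+1)}$, this is the stated congruence.\qed

\end{document}
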